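# Black bounce from string T-duality without an imposed throat: Uniqueness, minimal area, and energy conditions

Claude

*Autonomous unpublished manuscript*

## Abstract

The energy density associated with string T-duality was recently shown to support a black bounce. In that solution the throat is imposed, the ADM mass is about $3/2$ of the source mass $M$, and the null energy condition fails throughout the exterior. We show that none of these features is required by the density. For a given redshift function with two horizons, Einstein's equations admit at most one regular area function, and it exists between the horizons if and only if a Neumann eigenvalue is positive. Every positive density meets this condition. Taking the redshift function from the T-duality potential, we obtain a unique, causally geodesically complete black bounce for each $M>l_0/2$, where $l_0$ is the zero-point length. Its throat radius lies between the sharp lower bound $l_0/\sqrt3$ and $0.756\,l_0$, and tends to $0.688\,l_0$ at large mass. The Schwarzschild solution of mass $M$ is recovered as $l_0\to0$, with a shadow correction of order $(l_0/M)^{3/2}$. Finally, leaving the redshift function free, we construct smooth black bounces with the same density and ADM mass exactly $M$. They obey the null, weak, strong, and dominant energy conditions outside a core hidden behind the horizon, and we find the exact range of throat radii for which they exist.

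## I. Introduction

Gravitational-wave detections and horizon-scale images now test the geometry outside black holes [1,2]. The interior remains a theoretical problem, since general relativity predicts geodesic incompleteness there when matter obeys the null energy condition [3]. It is therefore natural to ask what a specific short-distance correction implies for the interior, and how much of its exotic character has to be visible from outside.

One such correction follows from Padmanabhan's path integral duality [4], which can be related to T-duality in string theory [5]. It introduces a zero-point length $l_0$ in the propagator. Nicolini, Spallucci, and Wondrak [6] showed that the potential of a point mass becomes

$$V(x)=-\frac{M}{\sqrt{x^2+l_0^2}},\tag{1}$$

and that the Poisson equation assigns to it the density

$$\rho(x)=\frac{3Ml_0^2}{4\pi(x^2+l_0^2)^{5/2}}.\tag{2}$$

Identifying $x$ with the areal radius, they obtained a regular black hole of Bardeen form.

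In a black bounce (BB), the areal radius $\Sigma$ instead reaches a positive minimum [7,8]. Alencar, Crispim, Sáez-Chillón Gómez, and Silva [9] found a BB sourced by (2) by prescribing $\Sigma^2=x^2+l_0^2$ and solving for the redshift function. The existence and size of the throat are thus inputs of their model. Its ADM mass is $(3M+l_0)/2$, which does not reduce to $M$ as $l_0\to0$, and it violates the null energy condition everywhere off the horizons.

Several works address related questions. Lessa and Olmo [10] linked the minimum of $\Sigma$ to the density for fluids with $p_r=-\rho$, with the throat size entering as an integration constant. Lessa, Magalhães, and Olmo [11] showed that these geometries contain a thin shell. For the profile (2), among others, they satisfy the energy conditions in the bulk at the cost of distributional curvature at the bounce. Estrada [12] prescribes an area function built from the Schwarzschild curvature. The idea of confining exotic matter to the strong-field region appears, for scalar sources, in the trapped-ghost models of Bronnikov and Donskoy [13].

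In this work we keep the theory, the line element, and the density of Ref. [9], and drop the prescription for $\Sigma$. We prove that regularity at the horizons selects a single area function, and that this function has a bounce. The argument covers a general class of densities and redshift functions, and for the pair (1), (2) it determines the throat radius. In a second construction, we show that the same density supports smooth BBs whose exterior obeys all four classical energy conditions.

Section II contains the field equations, the existence and uniqueness argument, and the T-duality solution. Section III treats geodesics and the shadow, and Sec. IV the thermodynamics. The energy conditions are studied in Sec. V, and Sec. VI gives our conclusions. We use the signature $(-,+,+,+)$ and set $G=\hbar=c=1$.

## II. Black bounce solution

### A. Field equations

We consider the line element

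$$ds^2=-A(x)\,dt^2+\frac{dx^2}{A(x)}+\Sigma(x)^2d\Omega^2,\tag{3}$$

with $T^\mu{}_\nu=\mathrm{diag}(-\rho,p_r,p_t,p_t)$. As in Ref. [9], the function $\rho$ prescribes $-T^t{}_t$ for all $x$. Where $A<0$, a comoving observer measures the energy density $-p_r$ and the longitudinal pressure $-\rho$. Einstein's equations are

$$A'\Sigma\Sigma'+2A\Sigma\Sigma''+A\Sigma'^2-1=-8\pi\rho\Sigma^2,\tag{4}$$

$$4\pi(\rho+p_r)=-\frac{A\Sigma''}{\Sigma},\tag{5}$$

$$8\pi p_t=\frac{A''}{2}+\frac{A'\Sigma'+A\Sigma''}{\Sigma},\tag{6}$$

where a prime denotes $d/dx$. Once (4) holds, Eqs. (5) and (6) give the pressures, and conservation follows from the Bianchi identity. The Hernandez–Misner–Sharp mass obeys

$$m=\frac\Sigma2\left(1-A\Sigma'^2\right),\qquad m'=4\pi\rho\Sigma^2\Sigma'.\tag{7}$$

The Kretschmann scalar is a sum of squares [8],

$$K=A''^2+\frac{2(A'\Sigma')^2}{\Sigma^2}+\frac{2(A'\Sigma'+2A\Sigma'')^2}{\Sigma^2}+\frac{4(1-A\Sigma'^2)^2}{\Sigma^4}.\tag{8}$$

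We read (4) as an equation for $\Sigma$. With $y=\Sigma^{3/2}$, it becomes

$$Ly\equiv Ay''+\frac12A'y'+6\pi\rho\,y=\frac34\,y^{-1/3}.\tag{9}$$

### B. Existence and uniqueness of the bounce

Let $A$ and $\rho$ be any smooth functions, with $A<0$ between two simple zeros $x_-<x_+$. The proper time $d\tau=dx/\sqrt{-A}$ covers this region in a finite interval $[\tau_-,\tau_+]$. A dot will denote $d/d\tau$.

We first determine what regularity requires. Between the horizons, Eq. (8) gives

$$K\ge\frac{4(1+\dot\Sigma^2)^2}{\Sigma^4}+\frac{2A'^2\dot\Sigma^2}{|A|\Sigma^2}.$$

Suppose that $K$ stays bounded as a local solution is continued. The first term bounds $1/\Sigma$ and $\dot\Sigma/\Sigma$, so the solution extends to all of $[\tau_-,\tau_+]$ and remains positive. The second term then forces $\dot\Sigma=0$ at both ends. A regular solution must therefore satisfy

$$-\ddot y+6\pi\rho\,y=\frac34\,y^{-1/3},\qquad \dot y(\tau_\pm)=0,\qquad y>0.\tag{10}$$

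Outside a horizon we use the proper distance $\xi$ from it. Smoothness in $x$ requires

$$y_{\xi\xi}=\frac34\,y^{-1/3}\left(1-8\pi\rho\Sigma^2\right),\qquad y_\xi(0)=0,\tag{11}$$

so the exterior is fixed by the horizon value of $y$.

Conversely, solutions of (10) and (11) with the same horizon value join smoothly. Both $x$ and $y$ extend as even functions of $\tau-\tau_\pm$ on one side and of $\xi$ on the other. A smooth even function is a smooth function of the square of its argument [14], so $y$ is smooth in $x$ up to the horizon from either side. Differentiating (9) $j$ times at the horizon expresses $(j+\frac12)A'y^{(j+1)}$ through lower derivatives. All one-sided derivatives therefore agree.

Problem (10) is a singular boundary value problem of Lazer–Solimini type [15]. We treat it by the method of lower and upper solutions, which is familiar from the Lichnerowicz equation [16]. A positive $C^2$ function $u(\tau)$ with $\dot u(\tau_\pm)=0$ is a lower solution if $Lu\le\frac34u^{-1/3}$, and an upper solution if the inequality is reversed. Any function smooth in $x$ meets the boundary conditions, since $\dot u=\sqrt{-A}\,u'$.

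Every lower solution $u$ lies below every upper solution $v$. Otherwise $c=\max(u/v)>1$, and the nonnegative function $cv-u$ vanishes somewhere. At that point, even if it is an endpoint, its first derivative vanishes and its second derivative is nonnegative. Hence $L(cv-u)\le0$ there, which contradicts

$$L(cv-u)\ge\frac34\left(c-c^{-1/3}\right)v^{-1/3}>0.$$

This comparison principle shows that (10) has at most one solution.

For existence, let $\mu$ be the lowest Neumann eigenvalue of $L=-d^2/d\tau^2+6\pi\rho$, with eigenfunction $\varphi>0$. Any solution obeys

$$\mu\int\varphi y\,d\tau=\frac34\int\varphi y^{-1/3}d\tau,$$

so $\mu>0$ is necessary. If $\mu>0$, a small multiple of $\varphi$ is a lower solution and a large multiple is an upper solution. For a Neumann problem $\ddot y=h(\tau,y)$ with $h$ continuous, an ordered pair of lower and upper solutions encloses a solution [17]. Thus $\mu>0$ is also sufficient. By the Rayleigh formula, it holds whenever $\rho\ge0$ and $\rho\not\equiv0$ between the horizons.

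We now assume in addition that:

- $A$ is even, vanishes only at $\pm x_H$, and tends to $1$ at infinity;
- $\rho$ is even and positive, $\rho'<0$ for $x>0$, and $\rho=O(|x|^{-p})$ for some $p>3$.

Uniqueness makes $y$ even. Setting $\tau=0$ at $x=0$, the function $q=\dot y$ vanishes at $0$ and $\tau_+$, and between them it obeys

$$-\ddot q+\left(6\pi\rho+\frac14y^{-4/3}\right)q=-6\pi\dot\rho\,y>0.\tag{12}$$

The maximum principle gives $q>0$, and Hopf's boundary lemma gives $\dot q(0)>0>\dot q(\tau_+)$. Hence $\Sigma''(0)>0$ and $\Sigma'>0$ on $(0,x_H]$. By (10), we also have $8\pi\rho\Sigma^2<1$ at the horizon.

For the exterior, Eq. (7) gives

$$\left(m-\frac{4\pi}{3}\rho\Sigma^3\right)'=-\frac{4\pi}{3}\rho'\Sigma^3>0.$$

At the horizon the quantity in parentheses exceeds $\Sigma_H/3$, where $\Sigma_H=\Sigma(x_H)$. Thus $m>\Sigma_H/3$ outside. Since $\Sigma_\xi^2=1-2m/\Sigma$, it follows that $\Sigma>2\Sigma_H/3$ and $|\Sigma_\xi|<1$, so the solution exists for all $\xi$.

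Moreover, $\rho\Sigma^2$ is integrable and tends to zero. Then $m$ has a positive limit $M_{\rm ADM}$, and (11) bounds $y_{\xi\xi}$ below by a positive multiple of $\xi^{-1/2}$ at large $\xi$. Consequently $\Sigma\to\infty$ and $\Sigma_\xi\to1$.

We have proved the following:

- For any smooth $\rho$, a solution with bounded curvature between the two horizons exists if and only if $\mu>0$. It is unique and extends smoothly across both horizons.
- Under the two additional assumptions, this solution is a symmetric BB with a spacelike throat at $x=0$ and asymptotically flat regions on both sides. No integration constant remains free.

### C. Black bounce from string T-duality

T-duality supplies a potential as well as a density. We use both, taking (2) together with

$$A=1+2V=1-\frac{2M}{s},\qquad s=\sqrt{x^2+l_0^2}.\tag{13}$$

The relation $A=1+2V$ is exact for the Schwarzschild solution, and keeping it is our modeling assumption. It gives the Simpson–Visser redshift function [7], but the area function is now an unknown. For $2M>l_0$, all the hypotheses of Sec. II B hold, with $x_H=\sqrt{4M^2-l_0^2}$. A unique BB therefore exists, and we can ask for its size.

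We set $l_0=1$ in the derivations and restore it in the results. The operator $L$ splits as

$$Ly=y''-\frac{2M}{s}\,\mathcal Dy,\qquad \mathcal Dy=y''-\frac{x}{2s^2}y'-\frac{9}{4s^4}y.\tag{14}$$

In the variable $z=x^2/s^2$, the equation $\mathcal DY=0$ reads

$$z(1-z)Y_{zz}+\left(\frac12-\frac94z\right)Y_z-\frac9{16}Y=0.$$

By Euler's transformation [18], its even solution with $Y(0)=1$ is

$$Y=s^{3/2}f(z),\qquad f={}_2F_1\!\left(\alpha,\bar\alpha;\tfrac12;z\right),\qquad \alpha=\frac{-1+i\sqrt{11}}{8}.\tag{15}$$

The connection formula at $z=1$ gives $Y=Cs^{3/2}+B+O(s^{-1/2})$, which may be differentiated term by term. Here

$$C=f(1)=\frac{\sqrt\pi\,\Gamma(3/4)}{|\Gamma(\frac12-\alpha)|^2}\approx1.752,\qquad B=\frac{\sqrt\pi\,\Gamma(-3/4)}{|\Gamma(\alpha)|^2}\approx-1.866.\tag{16}$$

Because $LY=Y''$ for every $M$, multiples of $Y$ give bounds that do not depend on the mass. From $\mathcal DY=0$ we find

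$$Y''=s^{-1/2}g(z),\qquad g=\left(\frac94-\frac32z\right)f+z(1-z)f_z,$$

with $g(1)=3C/4$. The Taylor coefficients of $f$ and $g$ satisfy $f_0=1$, $g_0=9/4$, and

$$f_{j+1}=\frac{j^2-j/4+3/16}{(j+\frac12)(j+1)}f_j>0,\qquad g_{j+1}=-\frac{9(24j+1)}{32(2j+1)(j+1)}f_j<0.\tag{17}$$

Therefore, on $0\le z\le1$,

$$\frac C3\le\frac49\,g\le1-\frac z8-\frac{25z^2}{128}-\frac{49z^3}{1024}.$$

At $z=1$ this shows that $C<1.9$. Positivity of the $f_j$ gives $1\le f\le1+\frac38z+(C-\frac{11}8)z^2$, and hence $1\le f^{1/3}\le1+\frac z8+\frac{25}{128}z^2$. Multiplying the bounds on $f^{1/3}$ and $g$, we obtain

$$\frac{3C}{4}\le Y^{1/3}Y''=f^{1/3}g\le\frac94.\tag{18}$$

Thus $3^{-3/4}Y$ is a lower solution and $C^{-3/4}Y$ is an upper solution. The comparison principle yields, for $|x|\le x_H$,

$$\frac13\,s^2f^{4/3}\le\Sigma^2\le\frac1C\,s^2f^{4/3}.\tag{19}$$

In particular, for every $M>l_0/2$,

$$\frac{l_0}{\sqrt3}\le\Sigma(0)\le\frac{l_0}{\sqrt C}\approx0.756\,l_0.\tag{20}$$

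The lower bound is sharp. The horizon inequality $8\pi\rho\Sigma^2<1$ reads $\Sigma_H<4M^2/(\sqrt3\,l_0)$, so both $\Sigma(0)$ and $\Sigma_H$ tend to $l_0/\sqrt3$ as $2M\to l_0$.

For large masses we can determine the whole interior with a controlled error. Define

$$\eta(s)=\frac2\pi\left(\cos\chi+\chi\sin\chi\right),\qquad s=2M\cos^2\chi,\qquad0\le\chi\le\frac\pi2.\tag{21}$$

This function is even in $\chi$, so it is smooth at the horizon. It satisfies $\eta(0)=1$, $\eta(2M)=2/\pi$, and

$$A\eta_{ss}+\frac12A_s\eta_s=-\frac{\eta}{4s^2},\qquad \eta_s=-\frac{\chi}{2\pi M\sin\chi}.$$

Hence $|\eta_s|\le1/(4M)$ and $0\le1-\eta\le s/(4M)$. With $b=B/C<0$, consider

$$y_1=\frac YC+b(\eta-1)=s^{3/2}+b\eta+O(s^{-1/2}),\tag{22}$$

which obeys $y_1\ge s^{3/2}/C$. All remainders in this argument are uniform in $M$ on $1\le s\le2M$.

Using $|A|\le2M/s$, we have

$$L(\eta-1)=-\frac{z\eta}{4s^2}+\frac{A\eta_s}{s^3}+\frac{9M(\eta-1)}{2s^5}=-\frac{\eta}{4s^2}+O(s^{-4}).$$

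We also have $LY/C=\frac34s^{-1/2}+O(s^{-5/2})$. It follows that $Ly_1$ and $\frac34y_1^{-1/3}$ both equal

$$\frac34s^{-1/2}-\frac{b\eta}{4s^2}+O(s^{-5/2}).$$

Their difference is therefore bounded in modulus by $c_1s^{-5/2}$, with $c_1$ independent of $M$. On the other hand,

$$Ls^{1/2}=Ms^{-5/2}-\frac14s^{-3/2}+\frac34s^{-7/2}+\frac52Ms^{-9/2}\ge\frac M2s^{-5/2}.$$

Since $y^{-1/3}$ decreases with $y$, the functions $y_1\pm2c_1s^{1/2}/M$ are upper and lower solutions once $M$ is large enough for both to be positive. We conclude that

$$\left|\Sigma^{3/2}-y_1\right|\le\frac{2c_1}{M}\,s^{1/2},\qquad |x|\le x_H.\tag{23}$$

At the throat this gives

$$\Sigma(0)=C^{-2/3}\,l_0\left[1+O(l_0/M)\right],\qquad C^{-2/3}\approx0.688.\tag{24}$$

At the horizon it gives

$$\frac{\Sigma_H}{2M}=1-\gamma\left(\frac{l_0}{M}\right)^{3/2}+O\!\left(\frac{l_0^2}{M^2}\right),\qquad \gamma=\frac{\sqrt2\,|b|}{3\pi}\approx0.160.\tag{25}$$

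Outside the horizon $\Sigma\le\Sigma_H+\xi=O(s)$, so by (7) the exterior contributes a mass of order $l_0^2/M$. Hence $M_{\rm ADM}/M$ has the same expansion (25). This ratio tends to $1$ as $l_0\to0$, whereas it tends to $3/2$ in Ref. [9].

### D. Causal structure

We next show that there are no further throats outside the horizon, for any $M>l_0/2$. By (11), it suffices to prove that $v=(8\pi\rho\Sigma^2)^{3/4}$ stays below $1$. Substituting $y=(8\pi\rho)^{-3/4}v$ in (11), with $l_0=1$, we get

$$v_{\xi\xi}-\frac{3\rho_\xi}{2\rho}v_\xi=6\pi\rho\left[v^{-1/3}-(1+P)v\right],\tag{26}$$

where

$$P=\frac56x^2+\frac{5(s-2M)(11s^2-7)}{24M}$$

increases outward. The function

$$H=\frac{v_\xi^2}{12\pi\rho}+\frac{v^2}{2}-\frac32v^{2/3}+1-\frac P2(1-v^2)$$

satisfies

$$H_\xi=\frac{\rho_\xi v_\xi^2}{6\pi\rho^2}-\frac{P_\xi}{2}(1-v^2)\le0\qquad\text{while }v\le1.\tag{27}$$

At the horizon $v_\xi=0$, and (19) shows that $u=v^{2/3}$ obeys $1/s\le u<1$. There $P\ge\frac56(1-u^2)/u^2$, so $P(1-u^3)\ge5(1-u)^2$. Consequently

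$$2H=(1-u)^2(2+u)-P(1-u^3)<0$$

at the horizon. Since $H\ge0$ wherever $v=1$, that value is never reached, and $\Sigma'>0$ for all $x>0$.

The possible geometries are then as follows:

- For $2M>l_0$, there is exactly one regular solution. It has a single spacelike throat between two nondegenerate horizons. Its Carter–Penrose diagram depends only on $A$, and is that of the Simpson–Visser black hole [7].
- For $2M<l_0$, there are no horizons to fix the throat. The exterior argument of Sec. II B, started at $x=0$, gives a symmetric traversable wormhole for each $0<\Sigma(0)<\sqrt{l_0^3/6M}$. This range contains the limiting black hole value $l_0/\sqrt3$.

We do not treat the degenerate case $2M=l_0$.

## III. Geodesics and shadow radius

### A. Completeness

An equatorial geodesic with energy $E$, angular momentum $J$, and affine parameter $\lambda$ satisfies $A\,dt/d\lambda=E$ and

$$\left(\frac{dx}{d\lambda}\right)^2=E^2-A\left(\frac{J^2}{\Sigma^2}-\epsilon\right),\tag{28}$$

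where $\epsilon=-1$ for massive particles and $\epsilon=0$ for photons. Both $A$ and $1/\Sigma$ are bounded, so $x$ and the azimuthal angle have finite limits at any finite $\lambda$. If the limit is not a horizon, $t$ also converges.

If the limit is a horizon and $E\ne0$, one of the Eddington–Finkelstein times $t\pm\int dx/A$ converges, because its derivative is $(J^2/\Sigma^2-\epsilon)/(E\mp dx/d\lambda)$. If $E=0$, the geodesic either reaches a bifurcation sphere or is a horizon generator, and the generators are complete in the Kruskal chart. Every causal geodesic can thus be continued, and the maximal extension is causally geodesically complete.

### B. Shadow radius

A distant observer sees a shadow of radius $r_s=\min_{x>x_H}\Sigma/\sqrt A$. Let $R(\xi)$ be the areal radius of the Schwarzschild solution of mass $M$, and put $\delta=\gamma(l_0/M)^{3/2}$.

On bounded intervals of $\xi/M$, the equation $x_{\xi\xi}=A'/2$ gives $x=R+O(l_0^2/M)$. To the same accuracy, Eq. (11) is the vacuum equation with initial radius $2M(1-\delta)$. Its solution is $(1-\delta)R(\xi/(1-\delta))$, so

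$$\Sigma=R-\delta\,(R-\xi R_\xi)+O(l_0^2/M).$$

Large values of $\xi/M$ cannot contain the minimum, since $\Sigma$ increases and $A<1$. The unperturbed minimum is nondegenerate and lies at $R=3M$, where $R_\xi=1/\sqrt3$ and $\xi=M[\sqrt3+\ln(2+\sqrt3)]$. Therefore

$$\frac{r_s}{3\sqrt3M}=1-\frac\gamma3\left[2-\frac{\ln(2+\sqrt3)}{\sqrt3}\right]\left(\frac{l_0}{M}\right)^{3/2}+O\!\left(\frac{l_0^2}{M^2}\right).\tag{29}$$

The leading correction is approximately $-0.066\,(l_0/M)^{3/2}$. It is parametrically larger than the $O(l_0^2/M^2)$ effect of the exterior density, because regularity ties the horizon area to the structure of the core.

Distant orbits measure $M$ itself, since $A=1-2M/\Sigma+o(1/\Sigma)$. For sufficiently small $l_0/M$, Eq. (29) lies in the $1\sigma$ interval $4.55\lesssim r_s/M\lesssim5.22$ inferred for Sgr A* [19].

## IV. Thermodynamics

The Hawking temperature depends only on $A$ and has the Simpson–Visser form [7],

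$$T_H=\frac{A'(x_H)}{4\pi}=\frac{1}{8\pi M}\sqrt{1-\frac{l_0^2}{4M^2}}.\tag{30}$$

It is largest at $M=l_0/\sqrt2$ and vanishes as $M\to l_0/2$.

The horizon area, in contrast, is determined by the field equation. With the area law $S=\pi\Sigma_H^2$, Eq. (25) gives

$$S=4\pi M^2-8\pi\gamma\,l_0^{3/2}M^{1/2}+O(l_0^2)\tag{31}$$

for large masses. By (20), every black hole in the family has $S>\pi l_0^2/3$, and this value is approached as $M\to l_0/2$.

## V. Energy conditions

The solution of Sec. II C still has an exotic exterior. At large distances, Eqs. (4)–(7) give $p_r\simeq-2p_t\simeq(M-M_{\rm ADM})/(4\pi\Sigma^3)$. For $l_0\ll M$, the null energy condition (NEC) therefore holds there radially but fails tangentially. We now keep the density (2), release the assumption (13), and ask whether the NEC and the weak (WEC), strong (SEC), and dominant (DEC) conditions can all hold outside the horizon.

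Consider symmetric BBs with $A(0)<0$, $\Sigma(0)=r_0$, $\Sigma''(0)>0$, $\Sigma'>0$ for $x>0$, and $M_{\rm ADM}=M$. At the throat, Eq. (4) requires $8\pi\rho(0)r_0^2>1$. By (7), $m$ increases from $r_0/2$ to $M$. Any such BB must thus satisfy

$$\sqrt{\frac{l_0^3}{6M}}<r_0<2M.\tag{32}$$

By (5), it also violates the NEC at the throat. We will show that the violation can be confined to a hidden core for every $r_0$ in this range.

For $x>0$ we use $r=\Sigma$ as coordinate and write $x=X(r)$. A function $X$ with $X_r>0$ determines a solution through

$$\frac{dm}{dr}=4\pi r^2\rho(X),\qquad F=1-\frac{2m}{r},\qquad A=X_r^2F.\tag{33}$$

Equations (5) and (6) become

$$\rho+p_r=\frac{FX_{rr}}{4\pi rX_r},\tag{34}$$

$$p_t=-\rho-\frac r2\frac{d\rho}{dr}+\frac{1}{8\pi X_r}\left[FX_{rrr}+\left(\frac32F_r+\frac Fr\right)X_{rr}\right].\tag{35}$$

The NEC requires $X_{rr}\ge0$. At the horizon, Eq. (35) then shows that the DEC requires $-d\ln\rho/d\ln r\le4$. The area function of Ref. [9] gives the value $5$. We lower it by displacing $x$ relative to $r$.

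### A. Outside the core

Fix $r_*>0$. For $r\ge r_*$, take

$$X=r+d+\frac{7Ml_0^2\,(2r+d)}{20\,(r+d)^3},\qquad m(\infty)=M,\tag{36}$$

where $d$ is a large positive constant. Then $A=1-2M/r+O(r^{-3})$, so the ADM mass and the mass measured by distant orbits both equal $M$. Define

$$\hat\rho=\frac{3Ml_0^2}{4\pi(r+d)^5},\qquad n=\frac{5r}{r+d},\qquad w=\frac{2m}{r}.$$

Differentiation gives $X_{rr}=\frac75\,4\pi r\hat\rho>0$ and $X_{rrr}=\frac75\,4\pi\hat\rho\,(1-n)$.

As $d\to\infty$, the following limits hold uniformly on $r\ge r_*$:

$$X_r\to1,\qquad\frac{\rho}{\hat\rho}\to1,\qquad\frac{d\ln\rho}{d\ln r}+n\to0,\qquad r^2\rho\to0,\qquad m\to M.$$

In addition, $0<n<5$, $0<w\le2M/r_*$, and $nw\le10M/d$. Using $rF_r=w-8\pi r^2\rho$ in (34) and (35), we obtain, again uniformly,

$$\frac{p_r}{\rho}=\frac25-\frac75w+o(1),\qquad\frac{p_t}{\rho}=\frac25-\frac n5-\frac7{20}w+o(1).\tag{37}$$

Where $A\ge0$ we have $w\le1$, and (34) gives $\rho+p_r\ge0$ exactly. Equation (37) gives

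$$\frac{p_r}{\rho}\le\frac25+o(1),\qquad\frac{|p_t|}{\rho}\le\frac{19}{20}+o(1),$$

$$\frac{\rho+p_r+2p_t}{\rho}=\frac{11}{5}-\frac{21}{10}w-\frac25n+o(1)\ge\frac1{10}+o(1).$$

The last step uses $\min(n,w)\le\sqrt{10M/d}$. These inequalities imply all four conditions for large $d$.

Where $A<0$ we have $w>1$, so $n=o(1)$. The energy density is now $-p_r$, and (34) gives $-p_r>\rho>0$ exactly. This settles the longitudinal inequalities. The others follow from

$$\frac{-p_r+p_t}{\rho}=\frac{21}{20}w+o(1),\qquad\frac{-p_r-p_t}{\rho}=\frac74w-\frac45+o(1),$$

$$\frac{-p_r-\rho+2p_t}{\rho}=\frac7{10}w-\frac35+o(1),$$

which are all positive for large $d$. Thus the NEC, WEC, SEC, and DEC hold on the whole region $r\ge r_*$.

### B. The core

Fix any smooth even function $\Sigma_0(x)$ with $\Sigma_0(0)=r_0$ and $\Sigma_0''(0)>0$. Consider the smooth functions $X$ on $(r_0,r_*]$ that have $X_r>0$, invert $\Sigma_0$ near $r_0$, and agree with the outer function near $r_*$. They form a convex set.

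We need a member for which $m$ grows from $r_0/2$ to the outer value $m(r_*)$. This means that the average of $\rho(X)$ with weight $r^2dr$ must equal

$$\bar\rho=\frac{3\,[m(r_*)-r_0/2]}{4\pi(r_*^3-r_0^3)}.$$

Suppose that

$$\rho(X(r_*))<\bar\rho<\rho(0),\qquad8\pi r_0^2\,\bar\rho\ge1.\tag{38}$$

If $X$ stays close to zero until just before $r_*$, the average is arbitrarily close to $\rho(0)$. If $X$ rises almost to $X(r_*)$ just after $r_0$, it is arbitrarily close to $\rho(X(r_*))$. By continuity, a convex combination of two such functions has average exactly $\bar\rho$.

Extend the resulting $\Sigma$ evenly in $x$. At $x=0$, both $\Sigma-2m$ and $\Sigma'^2$ have double zeros. Hence $A=(\Sigma-2m)/(\Sigma\Sigma'^2)$ is smooth, with

$$A(0)=\frac{1-8\pi\rho(0)r_0^2}{2r_0\Sigma_0''(0)}<0.$$

Since $\rho$ decreases outward, $m$ is a concave function of $r^3$. For $r_0<r\le r_*$ it follows that

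$$2m\ge r_0+\frac{8\pi}{3}\bar\rho\,(r^3-r_0^3)\ge r_0+\frac{r^3-r_0^3}{3r_0^2}>r.$$

Thus $A<0$ throughout the core.

It remains to arrange (38). Define

$$r_c^3=r_0^3+l_0^3\left(1-\frac{r_0}{2M}\right).\tag{39}$$

As $d\to\infty$, we have $\rho(X(r_*))\to0$ and

$$\bar\rho\to\rho(0)\,\frac{r_c^3-r_0^3}{r_*^3-r_0^3}.$$

In view of (32), the conditions (38) hold for any $r_*$ slightly larger than $r_c$, once $d$ is large. Outside the core, $(rF)_r=1-8\pi r^2\rho>0$, so there is exactly one nondegenerate horizon on each side. The completeness argument of Sec. III A applies without change.

Our results on the energy conditions are therefore the following:

- A BB of the class above, with density (2) and ADM mass $M$, exists if and only if (32) holds.
- Throughout that range, there is a smooth, causally geodesically complete one that obeys all four energy conditions for $\Sigma\ge r_*$. The radius $r_*$ lies inside the horizon and can be taken arbitrarily close to $r_c$.
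- The throat $r_0=l_0$ of Ref. [9] is allowed exactly when $l_0<2M$. The exotic matter can then be confined to $\Sigma<2^{1/3}l_0$.
- The throat derived in Sec. II C also satisfies (32). Taking that solution as $\Sigma_0$ preserves its geometry in a neighborhood of the bounce.

The same core construction works without a displacement if the DEC is not required. Take $X=r$ and $m=Mr^3/(r^2+l_0^2)^{3/2}$ outside $r_*=\sqrt2\,l_0$, with $r_0=l_0$. Then

$$\frac{\rho(r_*)}{\rho(0)}=3^{-5/2},\qquad\frac{\bar\rho}{\rho(0)}=\frac{(2/3)^{3/2}-l_0/2M}{2\sqrt2-1},$$

and (38) holds for all $M\ge3l_0/2$. The resulting smooth BB coincides exactly with the black hole of Ref. [6] for $\Sigma\ge\sqrt2\,l_0$. There $p_r=-\rho$ and $p_t>0$, so the NEC, WEC, and SEC are satisfied.

## VI. Conclusion

We have shown that the throat of a BB can be obtained from Einstein's equations. Once the density and a redshift function with two horizons are given, bounded curvature turns the equation for the area into a Neumann problem. This problem has at most one solution, and it has one exactly when the lowest eigenvalue is positive.

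For the T-duality density and potential, the solution is a complete BB with a single throat for every $M>l_0/2$. Its throat area is at least $4\pi l_0^2/3$, and this bound is sharp. The throat radius remains of order $l_0$ for all masses and tends to $0.688\,l_0$ for large ones. The classical limit has the mass of the source, and the leading corrections to the horizon and the shadow scale as $(l_0/M)^{3/2}$. These values rely on the identification $A=1+2V$, while the existence of the bounce holds for the whole class of Sec. II B.

We have also shown that the density does not require exotic matter outside the horizon. With another redshift function, it supports BBs of mass exactly $M$ that obey all four energy conditions outside a hidden core. This removes the exterior violations of Ref. [9] without the thin shell of Ref. [11].

Some limitations remain. The solutions of Sec. V are not unique, and they give up (13) away from the throat. As in Ref. [9], the source is an effective fluid, and we have no mass-independent bound on the curvature at the bounce. Deciding whether these geometries are stable, or can form by collapse, requires a dynamical model of that fluid.
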